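\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Supporting lines and the expansion of\\ nondeterministic particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knauf and Quaschner proved exponential lower bounds for the expansion of point
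particles whose collisions conserve momentum but may change the energy.
We give a short proof that needs no information about the set of collision times
or the regularity of the velocities. It also removes their hypotheses on the
dimension, the order of the particles and the time between chain-closing events.
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Motivation:}
Let $n$ point masses in $\bR^d$ fly freely until some of them meet, and let
conservation of momentum be the only rule at a meeting.
\textsc{Knauf} and \textsc{Quaschner} \cite{KQ} study this system as a kinematic
model for the non-collision singularities of celestial mechanics.

Call a time interval \emph{chain-closing} if the collisions in it link all
particles together. Their main growth result, \cite[Theorem 3.15]{KQ}, concerns
the size $R$ and the radial momentum $P_R$ of an initially expanding system.
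As functions of the number of successive chain-closing intervals,
\begin{enumerate}
\item at least one of $R$ and $P_R$ grows exponentially, with an explicit base;
\item $P_R$ does so if the lengths of the intervals stay bounded;
\item $R$ does so if $d=1$ and the particles keep their order.
\end{enumerate}
Collisions can accumulate, and so their proof rests on a structure theorem,
\cite[Theorem 3.7]{KQ}: the collision times are countable, the velocities are
locally bounded, and the moment of inertia has an absolutely continuous
derivative. They then integrate the equations of motion in polar coordinates,
and add a geometric argument for the third statement.

Our proof replaces the structure theorem by one elementary fact. A continuous
function with a local supporting line at every point is convex. Conservation of
momentum supplies such lines directly, however complicated the collisions are.
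Using the fact twice, we find for every chain-closing interval $[a,b]$ of an
expanding system that
\begin{equation}\label{eq:intro}
R(b)\ \ge\ \kappa\,\big(R(a)+(b-a)P_R(a)\big),
\end{equation}
with an explicit $\kappa>1$ depending only on $n$ and the masses.
All three statements follow, without the additional hypotheses. A short estimate
on the sphere then recovers the particular base in the first one.

\bigskip\noindent
\textbf{Contents:}
Section \ref{sec:notation} recalls the model. In Section \ref{sec:expanding} we
prove the convexity criterion (Lemma \ref{lem:support}), inequality
\eqref{eq:intro} (Lemma \ref{lem:growth}) and the estimate on the sphere
(Lemma \ref{lem:sphere}). The exponential bounds are Theorem \ref{thm:main}.
No result of \cite{KQ} is used.

\section{Notation}\label{sec:notation}

\subsection{Clusters and trajectories}

Fix $d\ge1$, $n\ge3$ and masses $m_i>0$ for $i\in N:=\{1,\dots,n\}$.
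(With fewer particles, the theorem of \cite{KQ} is vacuous.) Put
$m_{\min}:=\min_i m_i$, and $m_C:=\sum_{i\in C}m_i$ for $C\subseteq N$.
We equip $(\bR^d)^n$ with the inner product
$\langle x,y\rangle_\cM:=\sum_i m_i\langle x_i,y_i\rangle$. Let
\[ \textstyle M:=\{x\in(\bR^d)^n\mid \sum_i m_ix_i=0\}, \]
and let $\bS$ be the unit sphere of $M$, with angular distance $\dist_\bS$.

The blocks of a partition $\cC$ of $N$ are called \emph{clusters}. The subspace
$\Delta^E_\cC\subseteq M$ consists of the configurations that are constant on
each cluster. The \emph{join} of a family of partitions is the finest partition
coarser than all of them.

For a curve $q$ in $M$, let $\CS(t)$ be the partition in which $i$ and $j$ share
a cluster exactly when $q_i(t)=q_j(t)$.

\begin{defi}[trajectories]\label{def:traj}
A \textbf{trajectory} is a continuous map $q:I\to M$, on an open interval
$I=(T^-,T^+)$ containing $0$, with the following property. Each $\tau\in I$ lies
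in an open interval $I_\tau\subseteq I$ on which the barycenters
\[ \textstyle q_C(t):=m_C^{-1}\sum_{i\in C}m_iq_i(t)\qquad\big(C\in\CS(\tau)\big)\]
are affine functions of $t$.
\end{defi}

This is condition 3) of \cite[Definition 3.1]{KQ}. We do not need the other two
conditions imposed there. If $z\in(\bR^d)^n$ has a constant value $z_C$ on each
cluster $C\in\CS(\tau)$, then
\begin{equation}\label{eq:affine}
t\mapsto\langle z,q(t)\rangle_\cM=\sum_{C\in\CS(\tau)}m_C\langle z_C,q_C(t)\rangle
\quad\text{is affine on } I_\tau .
\end{equation}
The dynamics enters only through \eqref{eq:affine}.

\subsection{Radial coordinates}

Set $R:=\|q\|_\cM$ and $Q:=q/R$, with $Q:=0$ where $R=0$. As in \cite{KQ}, the
\emph{radial momentum} is defined at all times through the cluster velocities:
\[ P_R(\tau):=\frac{d}{dt}\Big|_{t=\tau}\langle Q(\tau),q(t)\rangle_\cM . \]
The derivative exists by \eqref{eq:affine} with $z=Q(\tau)$. Moreover, the affine
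function $\rho_\tau(t):=R(\tau)+(t-\tau)P_R(\tau)$ satisfies
\begin{equation}\label{eq:rho}
\rho_\tau(t)=\langle Q(\tau),q(t)\rangle_\cM\qquad(t\in I_\tau).
\end{equation}

\subsection{Chain-closing times}

An interval $[a,b]\subseteq I$ with $a<b$ is \textbf{chain-closing} if the
partitions $\CS(t)$, $t\in[a,b]$, have join $\{N\}$. Equivalently, the graph on
$N$ that links two particles when they meet during $[a,b]$ is connected.

We fix a finite or infinite sequence $0=T_0<T_1<\cdots$ such that every
$[T_{\ell-1},T_\ell]$ is chain-closing. The chain-closing times of \cite{KQ} are
obtained by taking each $T_\ell$ as early as possible. With
$\Delta_\ell:=T_\ell-T_{\ell-1}$, let
\begin{align*}
G_\ell&:=\#\{i\in\bN\mid 2i\le\ell,\ \Delta_{2i-1}\le\Delta_{2i}\},\\
U_\ell&:=\#\{i\in\bN\mid 2i\le\ell,\ \Delta_{2i-1}\ge\Delta_{2i}\}.
\end{align*}
Our two constants are
\begin{equation}\label{eq:constants}
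\kappa:=\sqrt{1+\frac{m_{\min}}{4(n-1)^2\,m_N}}\ ,\qquad
D:=\min_{\cF}\,\min_{x\in\bS}\,\max_{\cC\in\cF}\,
\dist_\bS\big(x,\Delta^E_\cC\cap\bS\big).
\end{equation}
Here $\cF$ runs through the families of partitions $\cC\neq\{N\}$ whose join is
$\{N\}$. For each of these finitely many families,
$\bigcap_{\cC\in\cF}\Delta^E_\cC=\{0\}$. So $D>0$ by compactness.

\begin{remark}[the constant $D$]
This is the constant of \cite[Lemma 3.13 and Remark 3.14]{KQ}. The formula
printed there contains the successive joins of the collision partitions. We read
it with the collision partitions themselves, as its proof requires: the last
join is $\{N\}$, whose subspace misses $\bS$. Our argument is unchanged if the
first minimum in \eqref{eq:constants} is taken only over one family occurring in
each $[T_{\ell-1},T_\ell]$. \hfill$\Diamond$
\end{remark}

\section{Expanding systems}\label{sec:expanding}

For three particles, exponential growth of the moment of inertia and of the
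kinetic energy was shown by \textsc{Knauf} \cite[Section 3]{Kn}. For general $n$
such bounds are deduced at the end of \cite[Section 3]{KQ} from Propositions 3.51
and 3.61 of \textsc{Quaschner}'s thesis \cite{Qu}, after approximating a
trajectory by ones with locally finitely many collisions. (We know these two
propositions only through \cite{KQ}.) So we claim the proof and the explicit
inequality \eqref{eq:intro}, not the fact that the growth is exponential.

Several ingredients are borrowed. The function $F$ below is a time-dependent
version of the convex function $\|x\|^2-\dist(x,Y)^2$ of \textsc{Asplund}
\cite{As}. Testing conservation of momentum against functions of the position is
familiar from sticky particles, see \textsc{Hynd} \cite[Section 2]{Hy}. Gaps
between sorted values are used to exploit connectivity in the analysis of
averaging algorithms by \textsc{Nedi\'c}, \textsc{Olshevsky}, \textsc{Ozdaglar}
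and \textsc{Tsitsiklis} \cite[Section 3.2]{NOOT}. Finally, Lemma \ref{lem:sphere}
is a derivative-free form of the Cauchy--Schwarz estimate in \cite{KQ}, and we
follow that paper in applying it to pairs of consecutive intervals.

\subsection{Convexity}

\begin{lemma}[local supporting lines are global]\label{lem:support}
Let $f:I\to\bR$ be continuous. Suppose that for each $\tau\in I$ there is an
affine function $g_\tau$ with $g_\tau(\tau)=f(\tau)$ and $g_\tau\le f$ near
$\tau$. Then $f$ is convex, and $g_\tau\le f$ on all of $I$.
\end{lemma}

\noindent\textbf{Proof:}
Suppose that $f$ exceeds its chord somewhere on an interval $[a,b]$. Subtracting
the chord, we may assume $f(a)=f(b)=0<\max_{[a,b]}f$. Let $\tau\in(a,b)$ be the
last point where this maximum is attained. Near $\tau$ we have
$g_\tau\le f\le f(\tau)=g_\tau(\tau)$. So the affine function $g_\tau$ is
constant, and $f=f(\tau)$ near $\tau$, contrary to the choice of $\tau$.

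Thus $f$ is convex. For every $\tau$, the local minimum $0$ of the convex
function $f-g_\tau$ is then global. \hfill$\Box$

\medskip
By \eqref{eq:rho} and the Cauchy--Schwarz inequality, $\rho_\tau\le R$ on
$I_\tau$, with equality at $\tau$. Hence $R$ is convex and lies above every
$\rho_\tau$. In other words,
\begin{equation}\label{eq:convex}
(t-s)P_R(s)\ \le\ R(t)-R(s)\ \le\ (t-s)P_R(t)\qquad(s,t\in I).
\end{equation}
\textbf{From now on we assume $P_R(0)>0$.} Then $R(0)>0$, and by
\eqref{eq:convex} both $P_R$ and $R$ are positive and nondecreasing on
$[0,T^+)$.

\subsection{A single chain-closing interval}

The idea is to shrink the configuration by the factor $\rho_a(t)$. Unless $R$
outgrows $\rho_a$, each rescaled particle must stay near one of the $n$ starting
positions. But then their paths cannot form a connected set.

\begin{lemma}[growth beyond the supporting line]\label{lem:growth}
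If $[a,b]\subseteq[0,T^+)$ is chain-closing, then $R(b)\ge\kappa\,\rho_a(b)$.
\end{lemma}

\noindent\textbf{Proof:}
Write $\rho:=\rho_a$, $y:=Q(a)$ and $Y:=\{y_1,\dots,y_n\}\subseteq\bR^d$. For
$t\ge a$ we have $\rho(t)>0$ and set $x(t):=q(t)/\rho(t)$. Thus $x(a)=y$.
\begin{itemize}
\item
\emph{Leaving $Y$ forces growth.} Consider the continuous function
\[
F(t):=\sum_{i\in N}m_i\max_{w\in Y}
\big(2\langle w,q_i(t)\rangle-\rho(t)\|w\|^2\big)\qquad(t\in I).
\]
Given $\tau\in I$, choose a maximiser $z_i\in Y$ for the $i$-th term at time
$\tau$, taking the same one for particles at the same position. Then
\begin{equation}\label{eq:line}
F(t)\ \ge\ 2\langle z,q(t)\rangle_\cM-\rho(t)\|z\|_\cM^2 ,
\end{equation}
with equality at $\tau$. By \eqref{eq:affine} the right side is affine on
$I_\tau$. So Lemma \ref{lem:support} applies to $F$.

For $t\ge a$, the expression being maximised equals
\[\rho(t)\big(\|x_i(t)\|^2-\|x_i(t)-w\|^2\big).\]
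At $\tau=a$ we therefore have $z=y$, and by \eqref{eq:rho} the supporting line in
\eqref{eq:line} is $2\rho-\rho=\rho$. Hence $F\ge\rho$ everywhere. Division by
$\rho$ gives
\begin{equation}\label{eq:key}
\frac{R(t)^2}{\rho(t)^2}\ \ge\ 1+\sum_{i\in N}m_i\,\dist\big(x_i(t),Y\big)^2
\qquad(t\ge a).
\end{equation}

\item
\emph{Some particle leaves $Y$.} Let $\delta:=\max_j\|y_j-y_1\|$. Since
$y\in\bS$,
\[ \textstyle m_N\delta^2\ \ge\ \sum_j m_j\|y_j-y_1\|^2=1+m_N\|y_1\|^2\ \ge\ 1 . \]
The numbers $\|y_j-y_1\|$ include $0$ and $\delta$, so they cut $[0,\delta]$ into
at most $n-1$ intervals. Let $r$ be the midpoint of a longest one.

As $[a,b]$ is chain-closing, the union of the paths $x_i([a,b])$ is connected.
It contains $Y$, so $\|x_i(c)-y_1\|=r$ for some $i\in N$ and $c\in[a,b]$. By the
triangle inequality, $\dist(x_i(c),Y)\ge\delta/(2(n-1))$. Now \eqref{eq:key}
yields $R(c)\ge\kappa\rho(c)$.
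\end{itemize}
The convex function $R-\kappa\rho$ is negative at $a$ and nonnegative at $c$.
So it is nonnegative at $b$. \hfill$\Box$

\medskip
The next lemma serves only to obtain the particular constant $D$.

\begin{lemma}[motion on the sphere]\label{lem:sphere}
If $[a,b]\subseteq[0,T^+)$ is chain-closing, then
\[ (b-a)\big(P_R(b)-P_R(a)\big)\ \ge\ 2D^2R(a). \]
\end{lemma}

\noindent\textbf{Proof:}
For $\tau,t\in[a,b]$ with $t\in I_\tau$, \eqref{eq:rho} and \eqref{eq:convex}
give
\begin{equation}\label{eq:local}
\tfrac12R(t)\,\|Q(t)-Q(\tau)\|_\cM^2=R(t)-\rho_\tau(t)
\le(t-\tau)\big(P_R(t)-P_R(\tau)\big).
\end{equation}
Every compact subinterval of $[a,b]$ can be cut into finitely many pieces, each
lying in $I_\tau$ for one of its own endpoints $\tau$. This is Cousin's lemma:
otherwise bisection would give nested intervals that cannot be so cut. They
shrink to a point $\tau$, so they eventually lie in $I_\tau$ and can be cut at
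$\tau$.

Thus every subdivision of $[a,b]$ has a refinement $(s_j)$ such that
\eqref{eq:local} applies to each piece. Using $R\ge R(a)$ and the
Cauchy--Schwarz inequality,
\begin{align*}
\sum_j\|Q(s_j)-Q(s_{j-1})\|_\cM
&\le\sum_j\sqrt{\tfrac{2}{R(a)}(s_j-s_{j-1})\big(P_R(s_j)-P_R(s_{j-1})\big)}\\
&\le\sqrt{\tfrac{2}{R(a)}(b-a)\big(P_R(b)-P_R(a)\big)} .
\end{align*}
So the last expression bounds the length $L$ of the curve $Q|_{[a,b]}$ in $\bS$.
The point that halves this length is within angular distance $L/2$ of every
$Q(t)\in\Delta^E_{\CS(t)}\cap\bS$, $t\in[a,b]$. These $\CS(t)$ form one of the
families in \eqref{eq:constants}. Hence $2D\le L$, and the claim follows.
\hfill$\Box$

\subsection{Exponential lower bounds}

\begin{theorem}[exponential expansion]\label{thm:main}
Let $q$ be a trajectory in any dimension $d$, with $P_R(0)>0$. Then for every
$\ell\ge1$ for which $T_\ell$ is defined:
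\begin{enumerate}
\item
$P_R(T_\ell)\ge P_R(0)\,(1+2D^2)^{U_\ell}$ \ and \
$R(T_\ell)\ge R(0)\,(1+2D^2)^{G_\ell}$.
\item
$P_R(T_\ell)\ge\kappa\,P_R(T_{\ell-1})$, and so
$P_R(T_\ell)\ge\kappa^\ell P_R(0)$.
\item
$R(T_\ell)\ge\kappa\,R(T_{\ell-1})$, and so $R(T_\ell)\ge\kappa^\ell R(0)$.
\end{enumerate}
\end{theorem}

\begin{remarks}[comparison with {\cite[Theorem 3.15]{KQ}}]\quad
\begin{enumerate}
\item
The first statement there is our Statement 1 with the smaller base $1+D^2$.
\item
The second asserts $P_R(T_\ell)\ge A\,C_P^\ell$ for all but finitely many $\ell$,
provided that $\limsup_\ell\Delta_\ell<\infty$. The third asserts
$R(T_\ell)\ge C_R\,R(T_{\ell-1})$, provided that $d=1$ and the order of the
particles never changes. Here $A>0$ is independent of $\ell$, and $C_P,C_R>1$
depend only on $n$ and the masses. We obtain both without the provisos, with
$A=P_R(0)$ and $C_P=C_R=\kappa$.
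\item
Since $G_\ell,U_\ell\le\ell/2$, Statements 2 and 3 already imply Statement 1 with
the base $\kappa^2$ in place of $1+2D^2$. \hfill$\Diamond$
\end{enumerate}
\end{remarks}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
\begin{enumerate}
\item
Let $(a,b,c):=(T_{2i-2},T_{2i-1},T_{2i})$. If $b-a\le c-b$, then
\eqref{eq:convex} and Lemma \ref{lem:sphere} on $[a,b]$ give
\[ R(c)\ge R(b)+(c-b)P_R(b)\ge R(a)+(b-a)P_R(b)\ge(1+2D^2)R(a). \]
If $b-a\ge c-b$, then $R(b)\ge(b-a)P_R(a)\ge(c-b)P_R(a)$ by \eqref{eq:convex}.
So Lemma \ref{lem:sphere} on $[b,c]$ gives
\[ P_R(c)\ge P_R(b)+2D^2\frac{R(b)}{c-b}\ge(1+2D^2)P_R(a). \]
As $R$ and $P_R$ never decrease, multiplying these factors over all $i$ with
$2i\le\ell$ proves the statement.
\item
Let $[a,b]:=[T_{\ell-1},T_\ell]$. By \eqref{eq:convex} and Lemma
\ref{lem:growth},
\[ (b-a)P_R(b)\ge R(b)-R(a)\ge\kappa\rho_a(b)-R(a)\ge\kappa\,(b-a)P_R(a). \]
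\item
On the same interval, $R(b)\ge\kappa\rho_a(b)\ge\kappa R(a)$. \hfill$\Box$
\end{enumerate}

The bounds that \cite{KQ} obtains from \cite{Qu} by approximation now follow at
once, with explicit constants.

\begin{corollary}[moment of inertia and kinetic energy]
Let $J:=\frac12R^2$, and let $K:=\frac12\|q'\|_\cM^2$ where $q$ is
differentiable. If $J'(0)>0$, then for $t\in[T_\ell,T^+)$
\[ J(t)\ge\kappa^{2\ell}J(0)\qquad\text{and}\qquad
K(t)\ge\tfrac12\kappa^{2\ell}P_R(0)^2>0 . \]
\end{corollary}

\noindent\textbf{Proof:}
Since $J'(0)>0$, we have $R(0)>0$ and $R'(0)>0$. The supporting line $\rho_0$
must have slope $R'(0)$, so $P_R(0)>0$. Apply Theorem \ref{thm:main}, the
monotonicity of $R$ and $P_R$, and $P_R=\langle Q,q'\rangle_\cM\le\|q'\|_\cM$.
\hfill$\Box$

\end{document}
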